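\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\Delta}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\cdd}{\C^d_{\Delta}}
\newcommand{\one}{\underline{1}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\git}{/\!/}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\title{\sc Toric spaces of arbitrary convex polytopes:\\ a short proof of the structure theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
F.~Battaglia attached a complex quotient to every convex polytope, possibly
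nonrational and nonsimple. She proved that it is stratified by K\"ahler
quasifolds and isomorphic to the corresponding symplectic quotient. We give a
short, self-contained proof of these results. It rests on the inequality
$a^ab^b\geq a^bb^a$ and on one product formula, valid at every face.
\end{abstract}

\noindent{\small 2020 \textit{Mathematics Subject Classification.}
Primary: 14M25. Secondary: 32S60, 53D20.}

\section*{Introduction}

Our aim is to give a simple proof of the two main theorems of \cite{B}, which
describe the toric space of an arbitrary convex polytope.

A rational polytope $\D$ with $d$ facets determines a toric variety. D.~Cox
\cite{cox} presented it as the quotient of an open set $\cdd\subset\C^d$ by a
subgroup $N_\C$ of $(\C^*)^d$. For nonrational polytopes E.~Prato \cite{p}
replaced the lattice by a quasilattice. The group is then no longer closed, and
the quotients attached to simple polytopes are quasifolds \cite{p,cx}. For
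nonsimple polytopes, F.~Battaglia constructed a symplectic quotient
$M_\D=\Psi^{-1}(0)/N$ in \cite{ns} and a complex quotient $X_\D=\cdd\git N_\C$
in \cite{B}. She proved that $X_\D$ is a complex stratified space. She also
proved that the natural mapping $M_\D\to X_\D$ is a homeomorphism, and a
diffeomorphism on each stratum, which makes the strata K\"ahler.

The proof in \cite{B} begins with a case analysis of orbit closures and a
Legendre transform. It then obtains the two theorems by a joint induction on
the depth of the singularities. The first step of the induction is the theorem
of \cite{cx} on simple polytopes, and the inductive step uses the symplectic
stratification theorem of \cite{ns}. We need none of these ingredients. Our
proof has two steps.

In the first step we consider, for $\mu\in\D$, the function
$P_\mu(z)=\prod_j|z_j|^{2\ell_j(\mu)}$, where $\ell_j\geq0$ are the inequalities
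defining $\D$. These functions are continuous on all of $\C^d$, and $N_\C$
rescales all of them by the same factor. Maximizing $P_\mu(z)e^{-\|z\|^2}$ gives
a point of $\Psi^{-1}(0)$ in each orbit closure. The inequality
$a^ab^b\geq a^bb^a$ characterizes this point by closed conditions, so it is
unique and depends continuously on $z$. This proves at once that $M_\D$ and
$X_\D$ are homeomorphic, before any stratum has been mentioned.

In the second step we write a neighborhood of each orbit as a twisted product,
using logarithmic coordinates along the orbit. The twisting group then acts on
these coordinates by translations. The local trivializations lift to the
identity, and the projections from a cone to its real and complex links become
linear. Thus one formula gives the charts, the local triviality and the
stratification of the links.

Besides calculus and basic facts on polyhedra, we use one textbook result,
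Whitehead's theorem: the product of a quotient mapping with the identity of a
locally compact Hausdorff space is a quotient mapping \cite[3.3.17]{eng}. The
spaces, the definitions and the statements are those of \cite{B}.
Remark~\ref{history} gives the sources of the ideas that we use and discusses
later work.

\section{Quasifolds and stratifications}

We collect here the definitions from \cite{p,ns,B} that enter the statements.

\subsection{Quasifolds}

Let a countable group $\Gamma$ act by diffeomorphisms on a connected manifold
$\tilde V$, and suppose that the points with nontrivial stabilizer form a closed
set of codimension at least $2$. A \emph{chart} of a topological space $X$ is a
mapping $\tilde V\to X$ that induces a homeomorphism of $\tilde V/\Gamma$ onto
an open set. One may always replace $\tilde V$ by its universal cover. Two
charts are \emph{compatible} if the identity of their overlap lifts to a
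diffeomorphism between the universal covers of its two preimages. A
\emph{quasifold} is a space covered by compatible charts.

A continuous mapping of quasifolds is \emph{smooth} if, around each point, it
lifts to a smooth mapping of charts. It is a \emph{diffeomorphism} if it is
bijective and the lifts can be taken to be diffeomorphisms. Differential forms
are given chart by chart. Complex quasifolds and holomorphic mappings are
defined in the same way.

A \emph{quasilattice} in a real vector space $\fd$ is a finitely generated
subgroup $Q$ that spans $\fd$. The groups $D=\fd/Q$ and $D_\C=\fd_\C/Q$ are
called \emph{quasitori}.

\subsection{Stratified spaces}

\begin{defn}[Decomposition]\label{dec}
A \emph{decomposition by quasifolds} of $X$ is a partition into locally closed
connected quasifolds $\cT_F$, the \emph{pieces}, indexed by a finite poset, such
that
\[
\cT_F\cap\overline{\cT_G}\neq\emptyset\iff\cT_F\subset\overline{\cT_G}\iff F\leq G.
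\]
There must be a maximal piece, open and dense, whose dimension is called the
dimension of $X$. The other pieces are \emph{singular}.
\end{defn}

A continuous mapping of decomposed spaces is called smooth, or holomorphic, if
it sends pieces to pieces and has this property on each of them. The cone
$C(L)$ is $[0,\infty)\times L$ with $\{0\}\times L$ collapsed to a point. Its
pieces are that point and the products of $(0,\infty)$ with the pieces of $L$.

\begin{defn}[Stratification]\label{strat}
A decomposition of $X$ is a \emph{stratification} if each point $t$ of each
singular piece $\cT$ admits the following data:
\begin{enumerate}
\item a chart $\tilde B/\Gamma$ of $\cT$ around $t$, with $\Gamma$ acting freely;
\item a compact decomposed space $L$ of dimension $\dim X-\dim\cT-1$, the
\emph{link}, with an action of $\Gamma$ that preserves its pieces;
\item a homeomorphism $h$ of $(\tilde B\times C(L))/\Gamma$ onto an open
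neighborhood of $t$. The pieces of the source must be quasifolds, sent
diffeomorphically by $h$ onto the pieces of the neighborhood.
\end{enumerate}
Recursively, the same is required of every link. The pieces are then called
\emph{strata}.
\end{defn}

\begin{defn}[Complex stratification]\label{cstrat}
A stratification of $X$ is \emph{complex} if the following conditions hold.
\begin{enumerate}
\item Each link $L$ has a smooth surjection $s$ onto a compact stratified space
$Y$, the \emph{complex link}. It also has a smooth action of a one-parameter
subgroup $S$ of a torus, with $0$-dimensional stabilizers. Each fiber of $s$ is
diffeomorphic to $S$ modulo the stabilizer of its points.
\item The pieces of $X$, $C(L)$ and $Y$ are complex quasifolds.
\item The mapping $C(L)\setminus\{\text{cone point}\}\to Y$ induced by $s$ is
holomorphic. Each fiber is biholomorphic to $S_\C$ modulo the stabilizer of its
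points.
\item The local trivializations $h$ of $X$ are biholomorphic on pieces.
\end{enumerate}
\end{defn}

Like nonclosed subgroups, the fibers in this definition are to be regarded as
immersed. In a chart a fiber is a countable union of submanifolds, and its
quasifold structure is that of their disjoint union modulo the chart group.

\section{The quotient and the zero set}

We shall apply the construction to cones as well as to polytopes. So, until
Section~\ref{main}, let $\fd$ be a real vector space of dimension $n$ and let
\[
\D=\{\mu\in\fd^*\mid \ell_j(\mu)\geq0,\ j=1,\dots,d\},\qquad
\ell_j(\mu)=\langle\mu,X_j\rangle-\lambda_j,
\]
be any $n$-dimensional polyhedron with $d$ facets that contains no line. The
$X_j$ then span $\fd$. Fix a quasilattice $Q$ containing them.

\subsection{The open set $\cdd$}

Faces are taken relatively open, and $F\leq G$ means $F\subset\overline G$. Put
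\[
I_F=\{j\mid \ell_j=0\text{ on }F\},\qquad
\fd_F=\operatorname{Span}\{X_j\mid j\in I_F\},
\]
so that $F\leq G$ if and only if $I_G\subset I_F$. The face $F$ is
\emph{regular} if the $X_j$ with $j\in I_F$ are independent, and \emph{singular}
otherwise. We write $\Z^F,\R^F,\C^F$ for the vectors supported in $I_F$. Set
\[
O_F=\{z\in\C^d\mid z_j=0\iff j\in I_F\},\qquad
U_F=\{z\in\C^d\mid z_j\neq0\text{ for }j\notin I_F\},
\]
and $\cdd=\bigcup_FU_F$. For $z\in\cdd$, the set
\[
\{\mu\in\D\mid \ell_j(\mu)=0\text{ whenever }z_j=0\}
\]
is nonempty, so it is the closure of a face $E(z)$. We have $z\in U_F$ if and
only if $F\leq E(z)$. Let $z^\circ\in O_{E(z)}$ be obtained from $z$ by setting
to zero the coordinates indexed by $I_{E(z)}$. If $z\in O_F$, then $E(z)=F$ and
$z^\circ=z$.

\subsection{The groups and the moment mapping}

Vectors are multiplied coordinatewise. For $u\in\C^d$ we write $e^u=(e^{u_j})_j$
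and $\exp u=e^{2\pi iu}$. Let $\pi\colon\R^d\to\fd$ send the basis vector $e_j$
to $X_j$, and let $\fn$ be its kernel. We also write $\pi$ for its
complexification. Define
\[
N_\C=\{\exp u\mid u\in\C^d,\ \pi(u)\in Q\},\qquad N=N_\C\cap T^d,\qquad
A=\{e^\eta\mid\eta\in\fn\}.
\]
Taking real and imaginary parts of $u$ gives $N_\C=NA$. Moreover $\pi$
identifies $T^d/N$ with $D$ and $(\C^*)^d/N_\C$ with $D_\C$.

The moment mapping $\Psi\colon\C^d\to\fn^*$ is
\[
\langle\Psi(z),\eta\rangle=\sum_j\eta_j(|z_j|^2+\lambda_j).
\]
Let $Z=\Psi^{-1}(0)$. The annihilator of $\fn$ is the image of $\pi^*$. Hence
$x\in Z$ if and only if there is a point $\Phi(x)\in\D$, necessarily unique, with
\begin{equation}\label{Z}
|x_j|^2=\ell_j(\Phi(x)),\qquad j=1,\dots,d.
\end{equation}
The mapping $\Phi\colon Z\to\D$ is continuous and $\Phi^{-1}(F)=Z\cap O_F$. In
particular $Z\subset\cdd$. If $\D$ is a polytope, then $Z$ is compact.

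\subsection{The retraction along the $A$-orbits}

\begin{thm}[Retraction]\label{retraction}
For each $z\in\cdd$, the closure $\overline{Az}$ meets $Z$ in exactly one point
$\Xi(z)$. This point lies in $Az^\circ$, and $\Xi\colon\cdd\to Z$ is continuous.
\end{thm}

\begin{proof}
Since $Z\subset\cdd$, we may take closures in $\C^d$. For $\mu\in\D$ consider
the continuous function on $\C^d$
\[
P_\mu(z)=\prod_{j=1}^d|z_j|^{2\ell_j(\mu)}\qquad(0^0=1).
\]
For $z\in\cdd$ we have $P_\mu(z)\neq0$ exactly when $\mu\in\overline{E(z)}$. For
$\eta\in\fn$ we have $\sum\eta_j\ell_j(\mu)=-\sum\eta_j\lambda_j$. Therefore
\begin{equation}\label{character}
P_\mu(e^\eta z)=e^{-2\sum\eta_j\lambda_j}P_\mu(z),
\end{equation}
with a factor that does not depend on $\mu$.

\emph{Existence.} Choose $\mu$ with $P_\mu(z)>0$. The function
$f_\mu(w)=P_\mu(w)e^{-\|w\|^2}$ tends to $0$ at infinity. So it attains its
maximum over $\overline{Az}$ at some point $x$, and
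\begin{equation}\label{bound}
f_\mu(x)\geq f_\mu(z)>0.
\end{equation}
Since $\overline{Az}$ is $A$-invariant, for every $\eta\in\fn$ we get
\[
0=\frac{d}{dt}\Big|_{t=0}\log f_\mu(e^{t\eta}x)=-2\langle\Psi(x),\eta\rangle .
\]
Thus $x\in Z$.

\emph{Uniqueness.} By (\ref{character}) and continuity, every
$x\in\overline{Az}$ satisfies
\begin{equation}\label{closed}
P_\mu(x)P_\nu(z)=P_\nu(x)P_\mu(z)\quad(\mu,\nu\in\D),\qquad
x_j\bar z_j\in\R_{\geq0}\quad(1\leq j\leq d).
\end{equation}
We show that (\ref{closed}) has at most one solution in $Z$. If $x\in Z$ is a
solution, the nonzero functions $\mu\mapsto P_\mu(x)$ and $\mu\mapsto P_\mu(z)$
are proportional. Hence $E(x)=E(z)$, that is, $x\in O_{E(z)}$.

Let $y\in Z$ be a second solution. Put $\mu=\Phi(x)$, $\nu=\Phi(y)$,
$a_j=|x_j|^2$ and $b_j=|y_j|^2$. Proportionality gives
$P_\mu(x)P_\nu(y)=P_\nu(x)P_\mu(y)$, which by (\ref{Z}) reads
\[
\prod_j a_j^{a_j}b_j^{b_j}=\prod_j a_j^{b_j}b_j^{a_j}.
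\]
The factors on the left are positive. Also $a^ab^b>a^bb^a$ whenever $a\neq b$:
if $ab>0$ the ratio is $(a/b)^{a-b}$, and otherwise the right side is $0$. So
$|x_j|=|y_j|$ for all $j$. For $j\in I_{E(z)}$ both coordinates vanish. For the
other $j$ we have $z_j\neq0$, and both have the argument of $z_j$. Hence $x=y$.

\emph{Continuity.} Let $z_k\to z$ in $\cdd$, and choose $\mu$ with $P_\mu(z)>0$.
By (\ref{bound}), $f_\mu(\Xi(z_k))\geq f_\mu(z_k)\geq f_\mu(z)/2$ for large $k$,
so the sequence $\Xi(z_k)$ is bounded. Each of its limit points lies in $Z$ and
satisfies the closed conditions (\ref{closed}). It therefore equals $\Xi(z)$.

\emph{Position.} Let $E=E(z)$. Setting the coordinates in $I_E$ to zero is
continuous, commutes with $A$, sends $z$ to $z^\circ$, and fixes $\Xi(z)\in O_E$.
So $\Xi(z)\in\overline{Az^\circ}\cap O_E$. But $Az^\circ$ is closed in $O_E$: it
is obtained by fixing the arguments and letting $(\log|w_j|)_{j\notin I_E}$ range
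over an affine subspace.
\end{proof}

\subsection{The two quotients}

Following \cite{B}, write $z\sim w$ if
$N\overline{Az}\cap\overline{Aw}\neq\emptyset$, with closures taken in $\cdd$.
By the next corollary this is an equivalence relation. The complex and
symplectic quotients are
\[
X_\D=\cdd\git N_\C=\cdd/\!\sim\qquad\text{and}\qquad M_\D=Z/N,
\]
with the quotient topologies. The inclusion $Z\subset\cdd$ induces
$\chi_\D\colon M_\D\to X_\D$.

\begin{cor}\label{homeo}
For $z,w\in\cdd$ we have
\begin{equation}\label{equiv}
z\sim w\iff\Xi(w)\in N\,\Xi(z)\iff w^\circ\in N_\C\, z^\circ .
\end{equation}
The quasitorus $D_\C$ acts continuously on $X_\D$, and $\chi_\D$ is a
homeomorphism, equivariant with respect to $D\subset D_\C$.
\end{cor}

\begin{proof}
By uniqueness, $\Xi$ is the identity on $Z$, and $\Xi(taz)=t\,\Xi(z)$ for
$t\in T^d$ and $a\in A$. By continuity, $\Xi$ is constant on $\overline{Az}$. As
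$\Xi(z)\in\overline{Az}$, the first equivalence follows. The second holds
because $Az^\circ\cap Z=\{\Xi(z)\}$. Thus $\Xi$ induces a continuous inverse of
$\chi_\D$.

Since $(gz)^\circ=gz^\circ$ for $g\in(\C^*)^d$, the group $D_\C$ acts on $X_\D$,
and $\chi_\D$ is equivariant. The action is continuous because
$(\C^*)^d\times Z\to D_\C\times X_\D$ is an open surjection.
\end{proof}

\section{The structure of $X_\D$}

Let $\cO_F$ and $\Omega_F$ be the images of $O_F$ and $U_F$ in $X_\D$. By
(\ref{equiv}), $[z]=[z^\circ]$ and $E(z)$ depends only on $[z]$. So the $\cO_F$
partition $X_\D$, the set $U_F$ is saturated, and
$\Omega_F=\bigcup_{G\geq F}\cO_G$ is open.

\subsection{The product formula}

To a face $F$ we attach the cone
\[
\Sigma_F=\{\xi\in\fd_F^*\mid\langle\xi,X_j\rangle\geq0,\ j\in I_F\}
\]
and the quasilattice $Q_F=Q\cap\fd_F$. Near a point of $F$, the polyhedron $\D$
is the product of $F$ and $\Sigma_F$. So the faces of $\Sigma_F$ correspond to
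the faces $G\geq F$, with the same index sets $I_G$, and we give them the same
names. The Lie algebra and the groups attached to $\Sigma_F$ are
$\fn^F=\fn\cap\R^F$, $N^F=N\cap\exp\R^F$ and $N^F_\C=N_\C\cap\exp\C^F$. We put
\[
C_F=X_{\Sigma_F}=\C^F\git N^F_\C .
\]

Choose a complement $\fb$ of $\fn+\R^F$ in $\R^d$, and a complement $\fc$ of
$\fn^F$ in $\fn$. Then
\[
\R^d=\fb\oplus\fc\oplus\R^F,\qquad\fd=\pi(\fb)\oplus\fd_F,\qquad\dim\fb=\dim F.
\]
Each $q\in Q$ can be written as $q=\pi(b_q+v_q)$, where $b_q\in\fb$ is unique
and $v_q\in\R^F$ is unique modulo $\fn^F$. Therefore
\begin{equation}\label{action}
q\cdot(b,[w])=(b+b_q,[\exp(v_q)w])
\end{equation}
defines an action of $Q$ on $\fb_\C\times C_F$. We have $b_q=0$ exactly when
$q\in Q_F$, and then $\exp v_q\in N^F$. So (\ref{action}) is an action of
$\Gamma_F=Q/Q_F$, and on the first factor it is a free action by real
translations.

Let $\one=\sum_{j\notin I_F}e_j$ and define
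\[
\theta_{F,\fb}\colon\fb_\C\times\C^F\to\Omega_F,\qquad
\theta_{F,\fb}(b,w)=[\exp(b)(w+\one)].
\]

\begin{lemma}[Product formula]\label{product}
The mapping $\theta_{F,\fb}$ induces a homeomorphism
\[
h_F\colon(\fb_\C\times C_F)/\Gamma_F\longrightarrow\Omega_F .
\]
For $G\geq F$, we have $h_F[b,[w]]\in\cO_G$ if and only if $E(w)=G$.
\end{lemma}

\begin{proof}
The space $\fb_\C\oplus\fc_\C$ projects isomorphically onto the coordinates
outside $I_F$. So $(b,c,w)\mapsto\exp(b+c)(w+\one)$ is a surjective local
biholomorphism $\fb_\C\times\fc_\C\times\C^F\to U_F$. Since $\exp c\in N_\C$, it
follows that $\theta_{F,\fb}$ is a quotient mapping. By Whitehead's theorem,
$\fb_\C\times\C^F\to(\fb_\C\times C_F)/\Gamma_F$ is also a quotient mapping. We
show that the two have the same fibers.

The points $\exp(b)(w+\one)\in\C^d$ and $w\in\C^F$ have the same set of
vanishing coordinates, hence the same face $E$. This proves the last assertion.
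It also shows that neither mapping changes when $w$ is replaced by $w^\circ$.

So let $w=w^\circ$ and $w'=w'^\circ$. By (\ref{equiv}), $\theta_{F,\fb}$
identifies $(b,w)$ with $(b',w')$ if and only if
$w'+\one=\exp(u+b-b')(w+\one)$ for some $u$ with $\pi(u)\in Q$. The coordinates
of $v=u+b-b'$ outside $I_F$ are then integers. Since $\pi(\Z^d)\subset Q$, we
may take them to be zero. The condition becomes
\[
w'=\exp(v)w\quad\text{and}\quad\pi(b'-b+v)\in Q\qquad\text{for some }v\in\C^F .
\]
By (\ref{action}), and (\ref{equiv}) for $\Sigma_F$, this says exactly that
$(b',[w'])\in Q\cdot(b,[w])$.
\end{proof}

Two identities follow directly from the definition of $\theta$. First, let
$\fb_1$ be another choice of $\fb$, and split $b\in\fb_\C$ as $b_1+c+v$ along
$(\fb_1)_\C\oplus\fc_\C\oplus\C^F$. Then
\begin{equation}\label{change}
\theta_{F,\fb}(b,w)=\theta_{F,\fb_1}(b_1,\exp(v)w),
\end{equation}
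and $(b,w)\mapsto(b_1,\exp(v)w)$ is a biholomorphism. Second, let $G\geq F$, let
$\fb'$ be a complement of $\fn^F+\R^G$ in $\R^F$, and let
$\theta'_{G,\fb'}\colon\fb'_\C\times\C^G\to C_F$ be the mapping $\theta$ of the
polyhedron $\Sigma_F$. Then $\fb\oplus\fb'$ is a complement of $\fn+\R^G$ in
$\R^d$, and
\begin{equation}\label{compose}
h_F[\,b,\theta'_{G,\fb'}(b',w)\,]=\theta_{G,\fb\oplus\fb'}(b+b',w).
\end{equation}

\subsection{The pieces and their charts}

The \emph{pieces} of $X_\D$ are the sets $\cT_F=\cO_F$, for $F$ singular, and
the union $\cT_{\max}$ of the $\cO_F$ with $F$ regular. A \emph{standard chart at
$F$} is the restriction of some $\theta_{F,\fb}$ to
\[
\fb_\C\times\{0\}\quad\text{if $F$ is singular},\qquad
\fb_\C\times\C^F\quad\text{if $F$ is regular}.
\]

\begin{prop}[Pieces]\label{pieces}
With the standard charts, the pieces form a decomposition of $X_\D$ by complex
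quasifolds, with $\dim_\C\cT_F=\dim F$ and $\dim_\C\cT_{\max}=n$. The pieces of
$(\fb_\C\times C_F)/\Gamma_F$ are complex quasifolds, and $h_F$ is biholomorphic
on each of them.
\end{prop}

\begin{proof}
The mapping $\Phi\circ\Xi$ descends to a continuous mapping $X_\D\to\D$, under
which the preimage of $F$ is the connected set $\cO_F$. So $\cO_F$ is locally
closed and $\overline{\cO_G}\subset\bigcup_{F\leq G}\cO_F$. Equality holds,
because $O_F\subset\overline{O_G}$ when $F\leq G$. A face above a regular face
is regular, so $\cT_{\max}$ is the union of the open sets $\Omega_F$ with $F$
regular. It is dense and connected, since it contains the dense connected image
of $(\C^*)^d$.

If $F$ is singular, Lemma~\ref{product} gives $\cT_F\simeq\fb_\C/\Gamma_F$, and
the charts for different $\fb$ are compatible by (\ref{change}).

If $F$ is regular, then $\fn^F=0$, the vector $v_q$ is unique, and
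$C_F=\C^F/N^F$. Thus (\ref{action}) lifts to an action of $Q/\pi(\Z^F)$ on
$\fb_\C\times\C^F\simeq\C^n$, with quotient $\Omega_F$. The points with
nontrivial stabilizer form a union of proper subspaces defined by the vanishing
of some of the $w_j$. So $\theta_{F,\fb}$ is a chart.

For two regular faces we have $\Omega_F\cap\Omega_{F'}=\Omega_G$, where $G$ is
the smallest face above both. Take for $\fb'$ the coordinate subspace indexed by
$I_F\setminus I_G$. The preimage of $\Omega_G$ in the chart at $F$ is
$\fb_\C\times(\C^*)^{I_F\setminus I_G}\times\C^G$, and by (\ref{compose}) its
universal cover is a standard chart at $G$. The same holds for $F'$, so
(\ref{change}) gives compatibility.

Finally, consider the products of $\fb_\C$ with the standard charts of $C_F$. By
(\ref{compose}), the homeomorphism $h_F$ turns them into standard charts of
$X_\D$. So they are compatible charts on the pieces of
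$(\fb_\C\times C_F)/\Gamma_F$, and in these charts $h_F$ lifts to the identity.
\end{proof}

\subsection{Comparison with the symplectic charts}

The pieces of $M_\D$ are defined in the same way from the sets $Z\cap O_F$, so
$\chi_\D$ matches them with those of $X_\D$. We recall their charts. Given $F$,
split the complement of $I_F$ as $J\sqcup K$, so that $\fb=\R^J$ is a complement
of $\fn+\R^F$. Let $W=O_F$ if $F$ is singular and $W=U_F$ if $F$ is regular. Put
\[
B=\{x\in Z\cap W\mid x_k\in\R_{>0}\text{ for }k\in K\},\qquad
V=\{z\in W\mid z_k=1\text{ for }k\in K\}.
\]
The symplectic quasifold structure of the pieces of $M_\D$ is defined by the
slices $B\to M_\D$, each carrying the restriction of the standard K\"ahler form
$\omega_0$ of $\C^d$ \cite{p,ns}. These restrictions agree on overlaps, since
$\omega_0$ is $N$-invariant and, along $Z$, annihilates the directions of the
$N$-orbits.

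The slices $V\to X_\D$ define the complex structure in \cite{B}. It coincides
with ours, because the universal cover of $V$ is the standard chart with
$\fb=\R^J$.

\begin{lemma}[K\"ahler structure]\label{kahler}
The mapping $\Xi$ restricts to a diffeomorphism $V\to B$, which lifts
$\chi_\D^{-1}$. It pulls $\omega_0$ back to a K\"ahler form on $V$.
\end{lemma}

\begin{proof}
The space $\fc$ projects isomorphically onto $\R^K$. So $(c,v)\mapsto e^cv$ is a
biholomorphism from a neighborhood of $\fc\times V$ in $\fc_\C\times V$ onto an
open subset of $W$. It sends $\fc\times V$ onto
$\{z\in W\mid z_k\in\R_{>0},\ k\in K\}$. Let $r(e^cv)=v$. This is a holomorphic
submersion, with $\ker dr_x=\fc_\C x$.

Every $v\in V$ satisfies $v=v^\circ$; for regular $F$ this is because $\Sigma_F$
is an orthant. Also $\fn^F$ acts trivially on $W$. Theorem~\ref{retraction} thus
gives $\Xi(v)=e^{c(v)}v$ with $c\colon V\to\fc$ continuous, and shows that $B$
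is the graph of $c$. Now $c(v)$ solves $\Psi(e^cv)|_{\fc}=0$. The derivative of
this equation with respect to $c$, at $x=e^cv$, is the bilinear form
$2\sum_j\eta_j\eta'_j|x_j|^2$ on $\fc$. It is positive definite, because
$x_k\neq0$ for $k\in K$. By the implicit function theorem $c$ is smooth. So
$\Xi\colon V\to B$ is a diffeomorphism with inverse $r|_B$.

Let $x\in B$, and let $H$ be the Hermitian orthogonal complement of $\fc_\C x$
in $T_xW$. The Hermitian product is real on $\fc x$, so the splitting
$T_xW=H\oplus i\fc x\oplus\fc x$ is orthogonal for its real part. Since
$\langle d\Psi_x(u),\eta\rangle=2\operatorname{Re}\sum_ju_j\overline{\eta_jx_j}$,
we have $T_xB\subset H\oplus i\fc x$. On this subspace both $dr_x$ and
$\omega_0$ annihilate $i\fc x$. Therefore $\Xi^*\omega_0$, at $r(x)$,
corresponds to $\omega_0|_H$ under the complex linear isomorphism
$dr_x\colon H\to T_{r(x)}V$. It is thus a positive $(1,1)$-form, and it is closed
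because $\omega_0$ is.
\end{proof}

\subsection{Real and complex links}

Let $F$ be a singular face and $C_F^\times=C_F\setminus\{[0]\}$. The group $\C^*$
acts on $C_F$ by scalar multiplication. Define
\[
L_F=C_F^\times/\R_{>0},\qquad Y_F=C_F^\times/\C^*,
\]
and let $s\colon L_F\to Y_F$ be the quotient by the circle $S=S^1$.

Put $e_0=\sum_{j\in I_F}e_j$ and $X_0=\pi(e_0)$. Consider the polytope
\[
\D_F=\{\xi\in\Sigma_F\mid\langle\xi,X_0\rangle=1\},
\]
translated into $(\fd_F/\R X_0)^*$. We take as its normals and quasilattice the
images of the $X_j$, $j\in I_F$, and of $Q_F$.

\begin{lemma}[Links]\label{links}
\begin{enumerate}
\item $Y_F=X_{\D_F}$.
\item $L_F$ is a compact space decomposed by quasifolds. There is a
$\Gamma_F$-equivariant homeomorphism $C_F\simeq C(L_F)$ that is a diffeomorphism
on pieces.
\item Each singular piece of $L_F$ corresponds to a singular face $G>F$, and has
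the local data of Definition~\ref{strat} with link $L_G$.
\item The action of $S$ and the mappings $s$ and $C_F^\times\to Y_F$ have the
properties required in Definition~\ref{cstrat}.
\end{enumerate}
\end{lemma}

\begin{proof}
1. The faces of $\D_F$ correspond to the faces $G>F$, with the same $I_G$. A
point of the face $G$ of $\Sigma_F$ vanishes on $\fd_G$ and is positive on
$X_0$. So $X_0\notin\fd_G$, and $G$ is regular for $\D_F$ if and only if it is
regular for $\Sigma_F$. The open set attached to $\D_F$ is
$\{w\in\C^F\mid w^\circ\neq0\}$. Its Lie algebra is $\fn^F\oplus\R e_0$, and its
complex group is $N^F_\C\exp(\C e_0)=N^F_\C\,\C^*$. Now apply (\ref{equiv}).

2. The zero set $Z_F\subset\C^F$ of $\Sigma_F$ is invariant under scalars. Let
$Z_F^1$ be its intersection with the unit sphere. Corollary~\ref{homeo}
identifies $C_F$ with $Z_F/N^F$, compatibly with the scalars and with the torus
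$\exp\R^F$, through which $\Gamma_F$ acts. Hence $L_F\simeq Z_F^1/N^F$ is
compact. Multiplication $[0,\infty)\times Z_F^1\to Z_F$ is a proper surjection,
so it induces a quotient mapping $[0,\infty)\times L_F\to C_F$. This collapses
$\{0\}\times L_F$ and is otherwise injective. Thus $C_F\simeq C(L_F)$
equivariantly, with radial coordinate $\rho[w]=\|\Xi(w)\|$, where $\Xi$ is the
retraction for $\Sigma_F$.

The pieces of $L_F$ are the images of those of
$C_F^\times\simeq(0,\infty)\times L_F$, and they inherit the topological
conditions of Definition~\ref{dec}. To obtain charts, let $G>F$. Choose a
complement $\fb''$ of $\fn^F+\R e_0+\R^G$ in $\R^F$, and let $\tilde V$ be the
corresponding standard chart of $Y_F$ at $G$. Since $X_0\notin\fd_G$, the space
$\fb'=\R e_0\oplus\fb''$ gives a standard chart of $C_F$ at $G$. This chart is
$\C\times\tilde V$, and the scalar $e^{2\pi i\zeta}$ acts on it by adding
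$\zeta$ to the first coordinate.

These translations commute with the chart group. They also commute with the
changes of charts (\ref{change}), as all the complements involved contain $e_0$.
Moreover the chart group acts on the first coordinate by real translations. So,
dividing by $i\R$, we obtain compatible charts $\R\times\tilde V$ on the pieces
of $L_F$, with the same groups and stabilizers. In these charts the mappings
$C_F^\times\to L_F\to Y_F$ lift to
\begin{equation}\label{linear}
\C\times\tilde V\to\R\times\tilde V\to\tilde V,\qquad
(\zeta,v)\mapsto(\operatorname{Re}\zeta,v)\mapsto v .
\end{equation}
The function $\rho$ is smooth in charts, by Lemma~\ref{kahler} for $\Sigma_F$.
Hence $C_F^\times\to(0,\infty)\times L_F$ lifts to the diffeomorphism
\[
(\zeta,v)\mapsto\bigl(e^{-2\pi\operatorname{Im}\zeta}\rho(0,v),\
\operatorname{Re}\zeta,\ v\bigr).
\]

3. Let $G>F$ be singular. Apply Lemma~\ref{product} to $\Sigma_F$ at $G$, with
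the complement $\fb'$ above, and divide by $\R_{>0}$. We obtain a homeomorphism
of
\[
\bigl((\R\times\fb''_\C)\times C_G\bigr)\big/(Q_F/Q_G)
\]
onto an open neighborhood of the piece $G$ of $L_F$. The first factor is a chart
of that piece, and the group acts freely on it by translations. By
(\ref{compose}) the homeomorphism lifts to the identity in charts. By part 2,
$C_G\simeq C(L_G)$, compatibly with the torus $\exp\R^G$ through which the group
acts.

4. The circle acts continuously on $Z_F^1/N^F$, and by translations in charts.
By (\ref{linear}), $s$ is smooth and $C_F^\times\to Y_F$ is holomorphic.

The fiber in $C_F^\times$ over a point $y$ is one $\C^*$-orbit. In a chart it
consists of the countably many lines $\C\times\{v\}$ with $v$ over $y$. Each
line maps onto the whole fiber, so the chart group permutes the lines
transitively. The subgroup preserving a line acts on it through a countable
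group $\Lambda\subset\R$ of translations. Hence this fiber is $\C/\Lambda$, and
likewise $s^{-1}(y)$ is $\R/\Lambda$. In both cases the stabilizer is the
countable group $e^{2\pi i\Lambda}\subset S$, and the two fibers are
$S_\C/e^{2\pi i\Lambda}$ and $S/e^{2\pi i\Lambda}$.
\end{proof}

\subsection{The main theorems}\label{main}

We can now prove Theorems 3.15 and 3.16 of \cite{B}. In both statements
$\D\subset\fd^*$ is any convex polytope of dimension $n=\dim\fd$, the vectors
$X_1,\dots,X_d$ are any inward normals to its facets, and $Q$ is any quasilattice
containing them.

\begin{thm}[Complex stratification of $X_\D$]\label{A}
The quotient $X_\D=\cdd\git N_\C$ is a compact complex stratified space in the
sense of Definitions~\ref{strat} and~\ref{cstrat}. For each singular face $F$,
all the points of $\cT_F$ have link $L_F$ and complex link $Y_F$, and a single
trivialization covers the whole stratum.
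\end{thm}

\begin{thm}[Identification with the symplectic quotient]\label{Bthm}
The mapping $\chi_\D\colon\Psi^{-1}(0)/N\to\cdd\git N_\C$ is a homeomorphism,
equivariant for the actions of $D$ and $D_\C$. It sends each stratum
diffeomorphically onto the corresponding stratum. The symplectic form that it
induces on a stratum of $X_\D$ is K\"ahler.
\end{thm}

\begin{proof}[Proof of Theorems~\ref{A} and~\ref{Bthm}]
Theorem~\ref{Bthm} follows from Corollary~\ref{homeo} and Lemma~\ref{kahler}.
Since $Z$ is compact, so is $X_\D$.

By Proposition~\ref{pieces}, $X_\D$ is decomposed by complex quasifolds. Let $F$
be a singular face of dimension $p$. Lemmas~\ref{product} and~\ref{links}(2)
give a homeomorphism
\[
h_F\colon(\fb_\C\times C(L_F))/\Gamma_F\longrightarrow\Omega_F\supset\cT_F .
\]
Here $\Gamma_F$ acts freely on $\fb_\C$, and $L_F$ is compact of dimension
$2n-2p-1$. Give $C(L_F)$ the complex structure of $C_F$. Then $h_F$ is
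biholomorphic on pieces, by Proposition~\ref{pieces}. By Lemma~\ref{links}(3),
every $L_F$ has the local data of Definition~\ref{strat}, with links from the
same finite family. So $X_\D$ is stratified.

This holds for every polytope, so $Y_F=X_{\D_F}$ is also a compact stratified
space with complex strata. The remaining conditions of Definition~\ref{cstrat}
are Lemma~\ref{links}(4).
\end{proof}

\begin{remark}
Two auxiliary assertions in the arXiv version of \cite{B} fail in general, and
we have used neither. Take the cone over a square, with $X_1+X_3=X_2+X_4$. For
$z=(0,1,0,1)$ the face $E(z)$ is the apex, but the $X_j$ with $z_j=0$ do not span
$\fd_{E(z)}$; compare the proof of \cite[Theorem~2.6]{B}. Also, the projection
onto the complex quotient is not open; compare \cite[Corollary~3.3]{B}. Indeed,
the image of $\{|z_4|<|z_2|\}$ contains the cone point. On that image the
invariant functions $|z_1z_4|$ and $|z_1z_2|$ satisfy $|z_1z_4|\leq|z_1z_2|$, so
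it contains no point $[(\varepsilon,0,0,\varepsilon)]$ with $\varepsilon>0$.
\end{remark}

\begin{remark}\label{history}
Finding zeros of the moment mapping as extrema along orbits goes back to
G.~Kempf and L.~Ness \cite{kn}. Our $f_\mu$ is the analogue, with real
exponents, of the squared norm of an invariant section, as used by V.~Guillemin
and S.~Sternberg \cite{gs}. The last paragraph of the proof of
Lemma~\ref{kahler} is the usual argument of K\"ahler reduction; see
\cite{gs,cx}. Lemma~\ref{product} is a twisted form of the familiar splitting of
a torus factor from an affine toric variety \cite[Section~2.1]{fulton}. A
version of it in multiplicative coordinates is in \cite{B}, as are the cones and
the links.

The ratios $P_\mu/P_\nu$, where they are defined, already appear in \cite{B},
together with a sign argument equivalent to $a^ab^b\geq a^bb^a$. There they
separate closed orbits lying over the same face. The simplification comes from
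clearing denominators. The conditions (\ref{closed}) make sense everywhere and
are closed, so they treat all faces together and also give continuity.

Results close to Theorem~\ref{retraction} have appeared since \cite{B}.
C.~B\"ohm and R.~Lafuente \cite{bl} give an elementary Kempf--Ness theory for
nonrational linear actions, which corresponds to the case of cones. In the
abelian case they use a Hilbert--Mumford criterion, a convexity criterion for
closed orbits, and separation by monomials with real exponents. A.~Pir and
F.~Sottile \cite{ps} use Birch's theorem to identify the nonnegative toric
variety of an arbitrary polytope with the polytope. T.~Panov \cite{panov}
treats the simplicial case. These works do not address the stratification of
$X_\D$, and the nonsimplicial quantum toric varieties of A.~Boivin \cite{boivin}
are stacks defined by a different construction. We know of no earlier proof of
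Theorems~\ref{A} and~\ref{Bthm} other than that of \cite{B}.
\end{remark}

\end{document}
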